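\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title{Sealing All Trees of Height $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that it is consistent, relative to $\ZFC$ alone, that Kurepa trees exist and no forcing which preserves $\aleph_1$ and $\aleph_2$ adds a cofinal branch to any tree of height $\omega_1$. This answers a question of Giron and Hayut. It also shows that Todor\v{c}evi\'c's maximality principle, by which a forcing that adds a fresh subset of $\omega_1$ must collapse $\aleph_1$ or $\aleph_2$, has no large cardinal strength. The values of $2^{\aleph_0}$ and $2^{\aleph_1}$ can be chosen separately, so the principle is consistent with $2^{\aleph_0}<2^{\aleph_1}$.
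\end{abstract}
\maketitle

\section{Introduction}

Trees of height $\omega_1$ entered set theory with Kurepa's work on Suslin's problem \cite{Kurepa}. A basic question about them is how far forcing can change their branches. Baumgartner, Malitz and Reinhardt \cite{BMR} showed that a c.c.c.\ forcing makes a tree with no uncountable chain special, after which no such chain can appear while $\omega_1$ survives. Baumgartner \cite{Baumgartner} extended this to trees of size $\aleph_1$ with at most $\aleph_1$ branches. Kurepa trees have too many branches for that method. Giron and Hayut \cite{GH} proposed the following substitute, which we state for all trees.

\begin{definition}
A tree of height $\omega_1$ is \textbf{sealed} if every generic extension in which it has a new cofinal branch collapses $\omega_1$ or $\omega_2$.
\end{definition}

Particular sealed trees with many branches have been built from inner models \cite{PS,HM}. Giron and Hayut proved that any one Kurepa tree can be made non-distributive while preserving $\aleph_1$ and $\aleph_2$. They asked whether it can be sealed. They also asked whether an iteration can produce a model with Kurepa trees in which no forcing of size $\aleph_1$ adds a branch to one of them without collapsing $\aleph_1$.

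These questions belong to an older problem. Abraham \cite{Abraham} asked whether $\ZFC$ provides a nontrivial forcing that adds no reals and collapses no cardinals, and Foreman's maximality principle \cite{FMS} says that there is none. Call a set of ordinals \emph{fresh} if it is new but all its proper initial segments are old. \emph{Todor\v{c}evi\'c's maximality principle} says that every forcing which adds a fresh subset of $\omega_1$ collapses $\aleph_1$ or $\aleph_2$. In other words, the tree $2^{<\omega_1}$ is sealed. Todor\v{c}evi\'c \cite{Todorcevic} proved it consistent with $2^{\aleph_0}=\aleph_2$, from an inaccessible cardinal. From a supercompact cardinal, Cox and Krueger \cite{CK} obtained a version for $2^{\aleph_0}<\aleph_{\omega_1}$ in which some cardinal $\leq 2^{\aleph_0}$ is collapsed. Versions at $\omega_2$, also from supercompact cardinals, are due to Golshani and Shelah \cite{GS} and to Mohammadpour and Veli\v{c}kovi\'c \cite{MV}.

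To our knowledge, all earlier proofs at $\omega_1$ begin by making sure that no tree of height and size $\omega_1$ has more than $\aleph_1$ branches. This requires an inaccessible cardinal. It also restricts cardinal arithmetic. For example, if $2^{\aleph_0}=\aleph_2$ then $2^{<\omega_1}$ is an increasing union of $\aleph_2$ such trees, so $2^{\aleph_1}=\aleph_2$. The restriction matters for Foreman's principle, because the continuum function has to increase somewhere. We remove both limitations by keeping the trees with many branches and sealing them.

\begin{maintheorem}
Assume $\GCH$. Let $\aleph_2\leq\kappa\leq\lambda$ be cardinals of cofinality greater than $\omega_1$, with no inaccessible cardinal $\leq\lambda$. There is a cofinality-preserving generic extension $V^*$ with the following properties.
\begin{enumerate}
\item\label{m:arith} $2^{\aleph_0}=\kappa$, $2^{\aleph_1}=\lambda$, and there is a Kurepa tree with $\lambda$ branches.
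\item\label{m:special} Every tree of size $\aleph_1$ with no uncountable chain is special.
\item\label{m:general} An outer model of $V^*$ that has a new cofinal branch through a tree of height and size $\omega_1$ collapses some cardinal $\leq\lambda$.
\end{enumerate}
If $V=L$, then in addition:
\begin{enumerate}
\setcounter{enumi}{3}
\item\label{m:small} No outer model of $V^*$ with the same $\omega_1$ has a new cofinal branch through a tree of height and size $\omega_1$.
\item\label{m:all} No outer model of $V^*$ with the same $\omega_1$ and $\omega_2$ has a new cofinal branch through a tree of height $\omega_1$, of any size.
\end{enumerate}
\end{maintheorem}

Thus Todor\v{c}evi\'c's principle is equiconsistent with $\ZFC$. In its original form it is compatible with Kurepa trees, with a continuum above $\aleph_{\omega_1}$, and with $2^{\aleph_0}<2^{\aleph_1}$. The case $\kappa=\lambda=\aleph_2$ gives the model requested by Giron and Hayut, although we do not use their poset.

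Section \ref{section:preliminaries} collects the facts that we quote. Section \ref{section:embedding} contains the main idea. We place a copy of $H(\lambda)$ on the set of all branches of $2^{<\omega_1}$ and approximate it by countable structures on the levels. Once a single auxiliary tree is special, any new branches enlarge this copy to a well-founded elementary extension. Deducing that a branch is old from the well-founded model it generates is the argument of \cite{PS,HM}, which goes back to Solovay. What is new here is that all trees can be put in this position at once.

The forcing is defined in Section \ref{section:iteration}. Its first part has mixed supports, as in Mitchell \cite{Mitchell}, and Lemma \ref{lem:approximation} adapts the approximation arguments of Mitchell and Unger \cite{Unger}. Its second part is a finite support iteration of specializing posets, used much as in \cite{CK}. We prove the Main Theorem in Section \ref{section:extension} and list some questions in Section \ref{section:questions}.

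\section{Preliminaries}\label{section:preliminaries}

Our general reference is \cite{Jech}. Stronger conditions are smaller. An \emph{outer model} of a model is a transitive model of $\ZFC$ that contains it and has the same ordinals. The reader may take this to mean a generic extension. ``For all large $i$'' means for all but countably many $i<\omega_1$.

\begin{definition}
A \emph{branch} of a tree of height $\omega_1$ is a downward closed chain of order type $\omega_1$. The tree is \emph{Kurepa} if its levels are countable and it has at least $\aleph_2$ branches. A tree is \emph{special} if some map from it to $\omega$ is injective on chains.

A \emph{binary tree} is a set $S\subseteq 2^{<\omega_1}$ closed under initial segments. We write $[S]$ for the set of $x\in 2^{\omega_1}$ whose proper initial segments all lie in $S$, and $[S]^W$ for this set as computed in $W$.
\end{definition}

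For a tree $U$, let $\mathbb S(U)$ be the set of finite partial maps from $U$ to $\omega$ that are injective on chains, ordered by reverse inclusion.

\begin{theorem}[Baumgartner, Malitz and Reinhardt \cite{BMR}]
If $U$ has no uncountable chain, then $\mathbb S(U)$ is c.c.c.\ and forces that $U$ is special.
\end{theorem}

\begin{theorem}[Chodounsk\'y and Zapletal \cite{CZ}]\label{thm:CZ}
Consider a finite support iteration in which every iterand is forced to be $\mathbb S(U)$ for a tree $U$ with no uncountable chain. It adds no new branch to any ground model tree of height $\omega_1$.
\end{theorem}

Indeed, it is shown in \cite{CZ} that these posets are Y-c.c., that finite support iterations preserve Y-c.c., and that Y-c.c.\ posets have the $\omega_1$-approximation property. See also \cite[Section 1]{CK}.

\begin{theorem}[Jensen \cite{DJ}]\label{thm:covering}
If $0^\#$ does not exist, and in particular if $\omega_1=\omega_1^L$, then every uncountable set of ordinals is contained in a constructible set of the same cardinality.
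\end{theorem}

\subsection{Elementary embeddings}
From now on $V$ satisfies $\GCH$, and $\kappa$ and $\lambda$ are as in the Main Theorem. The set $H(\lambda)^V$ of sets of hereditary size less than $\lambda$ has size $\lambda$. Expand $(H(\lambda)^V,\in)$ by a bijection $e$ from $\lambda$ onto $H(\lambda)^V$ and by the well-order $\lhd$ that $e$ induces. If $\lambda$ is singular, add also a cofinal map from $\cf\lambda$ to $\lambda$. Then add Skolem functions for all formulas. Call the resulting structure $\mathfrak H$. Its language is countable.

We replace relations by their characteristic functions and constants by constant unary functions, so that $\mathfrak H$ is an algebra. Because of the Skolem functions, an algebra that extends $\mathfrak H$ and satisfies the universal sentences true in $\mathfrak H$ is an elementary extension of $\mathfrak H$.

\begin{lemma}\label{lem:critical}
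Suppose that in an outer model of $V$ there is an elementary embedding $j\colon\mathfrak H\to\mathfrak M$ which is not onto, where $\mathfrak M$ is transitive. Then for some infinite cardinal $\nu<\lambda$ of $V$, $\mathfrak M$ contains a surjection from $\nu$ onto $(\nu^+)^V$. In particular, $V\neq L$.
\end{lemma}

\begin{proof}
Since $e$ is part of the structure, some ordinal of $\mathfrak M$ is outside the range of $j$. Let $\mu$ be the least one. Then $\mu\leq\lambda$ is a limit ordinal above $\omega$, and $j$ is the identity on $\mu$. If $\mu<\lambda$, then $j(\mu)>\mu$.

Suppose that $\mu<\lambda$ and that $h\colon\nu\to\mu$ is a cofinal map in $V$ with $\nu<\mu$. Then $j(h)$ has the same domain and values as $h$, yet it is cofinal in $j(\mu)$, which is impossible. If $\mu=\lambda$ is singular, the same argument applies to the cofinal map in the structure. So $\mu$ is regular in $V$. It is not inaccessible, and $\GCH$ holds, so $\mu=(\nu^+)^V$ for some $\nu$.

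In $\mathfrak H$, every nonzero ordinal below $\mu$ is a surjective image of $\nu$. When $\mu=\lambda$, this is a statement about all nonzero ordinals. By elementarity, $\mu$ is a surjective image of $j(\nu)=\nu$ in $\mathfrak M$.

If $V=L$, then $H(\lambda)^V=L_\lambda$. By condensation the universe of $\mathfrak M$ is a level of $L$, so the surjection is constructible. This is absurd.
\end{proof}

\section{Every new branch gives an embedding}\label{section:embedding}

This section is combinatorial. We describe the objects that seal the tree $2^{<\omega_1}$ of a model of $\CH$, and leave their construction to the next section. All models considered here have the same $\omega_1$.

\subsection{Labelings}
Let $\langle\delta_i\mid i<\omega_1\rangle$ be a strictly increasing sequence of countable ordinals. For limit $i$ put $\gamma_i=\sup_{j<i}\delta_j$. The ordinals $\gamma_i$ form a club. Tuples are restricted and compared coordinatewise.

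\begin{definition}
A $k$-ary \emph{labeling} of a binary tree $S$ is a partial function $\ell$ as follows. Each argument $\bar t$ is a $k$-tuple of nodes of $S$ with a common length $\delta_i$, and then $\ell(\bar t)\in 2^{\delta_i}$.
\begin{enumerate}
\item $\ell$ \emph{converges} along $\bar x\in[S]^k$ to $y\in 2^{\omega_1}$ if $\ell(\bar x\rest\delta_i)=y\rest\delta_i$ for all large $i$.
\item Let $i$ be a limit ordinal. A $k$-tuple $\bar t$ of nodes of $S$ of length $\gamma_i$ is \emph{stable} if there is $i_0<i$ such that the labels $\ell(\bar t\rest\delta_j)$, for $i_0\leq j<i$, are all defined and form a chain. Otherwise it is \emph{unstable}.
\item $U(\ell)$ is the tree of all unstable tuples.
\end{enumerate}
\end{definition}

The tree $U(\ell)$ is the same in all models that contain $S$, $\ell$ and the sequence of the $\delta_i$. So the next lemma can be applied in each of them.

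\begin{lemma}\label{lem:labeling}
$U(\ell)$ has no uncountable chain if and only if $\ell$ converges along every $\bar x\in[S]^k$.
\end{lemma}

\begin{proof}
The union of an uncountable chain in $U(\ell)$ is a tuple $\bar x\in[S]^k$. If $\ell$ converges along $\bar x$, then $\bar x\rest\gamma_i$ is stable for all large limit $i$, a contradiction.

Conversely, suppose that there is no uncountable chain, and let $\bar x\in[S]^k$. Then $\bar x\rest\gamma_i$ is stable for all large limit $i$. By Fodor's lemma, one $i_0$ witnesses this for unboundedly many $i$. Hence the labels $\ell(\bar x\rest\delta_j)$, for $j\geq i_0$, are defined and form a chain. The labeling converges to their union.
\end{proof}

\subsection{Samples}
Let $N$ be an outer model of $V$ that satisfies $\CH$ and $2^{\aleph_1}=\lambda$. Put
\[
T=(2^{<\omega_1})^N,\qquad X=(2^{\omega_1})^N,
\]
and let $\mathfrak A\in N$ be an isomorphic copy of $\mathfrak H$ with universe $X$.

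Work in $N$. Let $M$ be a countable elementary submodel of $H(\omega_2)$, in the language expanded by the operations of $\mathfrak A$, and let $\delta=M\cap\omega_1$. Then $M\cap X$ is a subalgebra of $\mathfrak A$, and the map $x\mapsto x\rest\delta$ is injective on it. Let $\mathfrak B_M$ be the image of the subalgebra under this map. We call $\mathfrak B_M$ a \emph{sample} of \emph{height} $\delta$. It is a countable algebra whose universe is a subset of $2^\delta$.

By $\CH$ there are only $\aleph_1$ samples. The sets
\[
\{\mathfrak B_M\mid a\subseteq M\},\qquad a\subseteq H(\omega_2)\text{ countable},
\]
generate a countably complete proper filter on the set of samples. We call it the \emph{sample filter} of $\mathfrak A$. For each $\beta<\omega_1$ it contains the set of samples of height above $\beta$. So it contains every co-countable set.

\begin{definition}
A \emph{sampling sequence} for $\mathfrak A$ is a sequence $\langle\mathfrak B_i\mid i<\omega_1\rangle$ of samples, lying in an outer model of $N$, whose heights $\delta_i$ are strictly increasing and which has the following property. For every countable $a\subseteq H(\omega_2)^N$ in $N$ and all large $i$, there is $M\supseteq a$ as above with $\mathfrak B_i=\mathfrak B_M$.
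\end{definition}

Any uncountable set of samples that is contained, modulo a countable set, in every member of the sample filter can be thinned out to a sampling sequence.

Fix a sampling sequence, and let $B_i$ be the universe of $\mathfrak B_i$. For each $k$-ary function symbol $F$, define a labeling $\ell_F$ of $T$ by
\[
\ell_F(\bar t)=F^{\mathfrak B_i}(\bar t)\qquad\text{for }\bar t\in B_i^k.
\]

\begin{proposition}\label{prop:embedding}
\leavevmode
\begin{enumerate}
\item $\ell_F$ converges along every $\bar x\in X^k$ to $F^{\mathfrak A}(\bar x)$.
\item Let $W$ be an outer model of $N$ that contains the sampling sequence, and in which no $U(\ell_F)$ has an uncountable chain. If $[T]^W\neq X$, then $W$ contains an elementary embedding of $\mathfrak H$ into a transitive structure which is not onto.
\end{enumerate}
\end{proposition}

\begin{proof}
For all large $i$ we have $\mathfrak B_i=\mathfrak B_M$ for some $M$ containing $\bar x$. Then $\ell_F(\bar x\rest\delta_i)=F^{\mathfrak A}(\bar x)\rest\delta_i$. This proves (1).

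For (2), work in $W$. By Lemma \ref{lem:labeling}, each $\ell_F$ converges along each tuple $\bar x$ from $[T]^W$. The limit is again in $[T]^W$, since the labels lie in $T$. Let $F^{\mathfrak A^*}(\bar x)$ be this limit. This defines an algebra $\mathfrak A^*$ on $[T]^W$, and by (1) it extends $\mathfrak A$.

Let $\bar x$ be a tuple from $[T]^W$. For all large $i$ the entries of $\bar x\rest\delta_i$ lie in $B_i$, since the unary labelings converge. By induction on the term $\tau$,
\[
\tau^{\mathfrak A^*}(\bar x)\rest\delta_i=\tau^{\mathfrak B_i}(\bar x\rest\delta_i)\qquad\text{for all large }i.
\]
Distinct members of $[T]^W$ differ below $\delta_i$ for all large $i$. So for every quantifier-free formula $\varphi$,
\begin{equation}\label{eq:los}
\text{for all large }i,\qquad \mathfrak A^*\models\varphi(\bar x)\iff\mathfrak B_i\models\varphi(\bar x\rest\delta_i).
\end{equation}

Each $\mathfrak B_i$ is isomorphic to a subalgebra of $\mathfrak H$, so it satisfies the universal sentences true in $\mathfrak H$. By \eqref{eq:los}, so does $\mathfrak A^*$. Hence $\mathfrak A\prec\mathfrak A^*$.

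Suppose that $\langle x_n\mid n<\omega\rangle$ is decreasing in the membership relation of $\mathfrak A^*$. Since $\omega_1$ is regular in $W$, a single $i$ satisfies \eqref{eq:los} for all the pairs $(x_{n+1},x_n)$. Then the membership relation of $\mathfrak B_i$ is ill-founded, which is false. So $\mathfrak A^*$ is well-founded, and it is extensional by elementarity. Composing $\mathfrak H\cong\mathfrak A\prec\mathfrak A^*$ with the transitive collapse gives the embedding. It is not onto because $[T]^W\neq X$.
\end{proof}

\subsection{Small c.c.c.\ extensions}
The same sampling sequence also controls c.c.c.\ extensions of $N$ of size $\aleph_1$. This is what will allow the continuum to be large.

Let $\mathbb R\in N$ be a poset of size at most $\aleph_1$ that is c.c.c.\ in $N$. We may assume that its universe is a subset of $\omega_1$. Let $g\subseteq\mathbb R$ be generic over $N$. Then $N[g]$ satisfies $\CH$. Put $T_g=(2^{<\omega_1})^{N[g]}$.

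Fix a bijection $\pi\colon\omega_1\times\omega_1\to\omega_1$ in $N$. For $\beta\leq\omega_1$ and $y\in 2^\beta$, define $y^g\in 2^\beta$ by
\[
y^g(\alpha)=1\iff\exists r\in g\ \big(\pi(\alpha,r)<\beta\text{ and }y(\pi(\alpha,r))=1\big).
\]
Every $x\in(2^{\omega_1})^{N[g]}$ has the form $y^g$ with $y\in X$. Indeed, take a name $\dot x$ and let $y(\pi(\alpha,r))=1$ exactly when $r\Vdash\dot x(\alpha)=1$.

Let $M\in N$ be as in the definition of a sample, with $\mathbb R,\pi\in M$, and let $\delta=M\cap\omega_1$. By the c.c.c., every name in $M$ for a countable ordinal has value below $\delta$. Applying this to names for least witnesses, we get for all $y,z\in M\cap X$:
\begin{equation}\label{eq:names}
(y\rest\delta)^g=y^g\rest\delta,\qquad\text{and}\qquad y^g\neq z^g\implies y^g\rest\delta\neq z^g\rest\delta.
\end{equation}

Both $\mathfrak A$ and the samples are well-ordered by their interpretations of $\lhd$. Define a unary labeling $\ell_g$ of $T_g$ as follows. For $t\in T_g$ of length $\delta_i$, let $\ell_g(t)$ be the least $b\in B_i$ with $b^g=t$, if there is one.

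\begin{proposition}\label{prop:ccc}
\leavevmode
\begin{enumerate}
\item $\ell_g$ converges along every $x\in(2^{\omega_1})^{N[g]}$.
\item Let $W$ be an outer model of $N[g]$ that contains the sampling sequence, and in which $U(\ell_g)$ has no uncountable chain. If $[T]^W=X$, then $[T_g]^W\subseteq N[g]$.
\item Let $S\in N[g]$ be a binary tree with no branch in $N[g]$. For all large limit $i$, every node of $S$ of length $\gamma_i$ belongs to $U(\ell_g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $y$ be the least element of $\mathfrak A$ with $y^g=x$. For all large $i$ we have $\mathfrak B_i=\mathfrak B_M$ with $y,\mathbb R,\pi\in M$. By \eqref{eq:names}, $(y\rest\delta_i)^g=x\rest\delta_i$. If $z\in M\cap X$ precedes $y$, then $z^g\neq x$, so $(z\rest\delta_i)^g\neq x\rest\delta_i$ by \eqref{eq:names}. Hence $\ell_g(x\rest\delta_i)=y\rest\delta_i$.

(2) Let $x\in[T_g]^W$. By Lemma \ref{lem:labeling}, $\ell_g$ converges along $x$ to some $y$. The labels lie in $T$, so $y\in[T]^W=X$. For all large $i$ we have $x\rest\delta_i=(y\rest\delta_i)^g$. For each $\alpha$, the value $(y\rest\delta_i)^g(\alpha)$ is eventually $y^g(\alpha)$. Therefore $x=y^g\in N[g]$.

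(3) Take a name $\dot S\in H(\omega_2)^N$ for $S$. For all large $j$ we have $\mathfrak B_j=\mathfrak B_M$ with $\dot S,\mathbb R,\pi\in M$. For $y\in M\cap X$, the least $\beta$ with $y^g\rest\beta\notin S$ has a name in $M$, so it is below $\delta_j$. By \eqref{eq:names}, $(y\rest\delta_j)^g\notin S$. So $\ell_g$ is undefined on all nodes of $S$ of length $\delta_j$, and the assertion follows.
\end{proof}

\section{The Sealing Iteration}\label{section:iteration}

The forcing has three steps. First we add $\lambda$ Cohen subsets of $\omega_1$ with countable conditions, and call the result $N_0$. This step is $\sigma$-closed and $\aleph_2$-c.c., and $N_0$ satisfies $\CH$ and $2^{\aleph_1}=\lambda$. Next we add sampling sequences for an increasing chain of $\omega_2$ models of $\CH$. Finally we specialize the trees of unstable tuples.

\subsection{Adding the samples}
Consider pairs $(u,A)$, where $u,A\subseteq\omega_1$ and $u$ is bounded. We call $u$ the \emph{stem}. Order the pairs as in Mathias forcing:
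\[
(u',A')\leq(u,A)\iff u'\text{ end-extends }u,\quad u'\setminus u\subseteq A,\quad A'\subseteq A.
\]
A decreasing sequence $\langle(u_n,A_n)\mid n<\omega\rangle$ has the lower bound $(\bigcup_n u_n,\bigcap_n A_n)$.

Let $\mathbb C_\eta=\Fn(\eta\times\omega,2)$. For $p\in\mathbb C_\eta$, write $p\rest\xi$ for its part in $\mathbb C_\xi$, and $p(\xi)\in\Fn(\omega,2)$ for its $\xi$-th column.

\begin{definition}\label{def:M}
In $N_0$ we define posets $\mathbb M_\eta$ by recursion on $\eta\leq\omega_2$. Once $\mathbb M_\xi$ is defined, for $\xi<\omega_2$, we fix an $\mathbb M_\xi$-name $\dot{\mathfrak A}_\xi$ for a copy of $\mathfrak H$ on $2^{\omega_1}$. We also fix a name $\dot{\mathcal F}_\xi$ for its sample filter, transferred to $\omega_1$ by an enumeration of the samples.

A condition in $\mathbb M_\eta$ is a pair $(p,q)$ such that:
\begin{enumerate}
\item $p\in\mathbb C_\eta$, and $q$ is a function on $\eta$.
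\item $q(\xi)=(\dot u,\dot A)$, where $\dot u$ is a nice $\mathbb C_{\xi+1}$-name for a bounded subset of $\omega_1$, and $\dot A$ is a nice $\mathbb M_\xi$-name for a member of $\dot{\mathcal F}_\xi$. Both requirements are forced by the weakest condition.
\item $q(\xi)$ is the trivial pair $(\emptyset,\omega_1)$ outside a countable set, the \emph{support} of $q$.
\end{enumerate}
We put $(p',q')\leq(p,q)$ if $p'\supseteq p$ and, for every $\xi<\eta$,
\[
\big((p',q')\rest\xi,\ p'(\xi)\big)\Vdash_{\mathbb M_\xi\times\Fn(\omega,2)}q'(\xi)\leq q(\xi).
\]
\end{definition}

The definition needs $\mathbb M_\xi$ to force $\CH$ and $2^{\aleph_1}=\lambda$. This is part of Lemma \ref{lem:Mbasic}, which is proved along with the recursion.

The maps $(p,q)\mapsto(p,q)\rest\xi$ and $(p,q)\mapsto p$ are projections. A generic filter for $\mathbb M=\mathbb M_{\omega_2}$ therefore induces generic filters $G_\eta\subseteq\mathbb M_\eta$ and $C_\eta\subseteq\mathbb C_\eta$. Put $N_\eta=N_0[G_\eta]$. We will often use the following immediate property of the order. If $(p,q')\leq(p,q)$ and $p'\supseteq p$, then $(p',q')\leq(p',q)$.

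\begin{lemma}\label{lem:mixing}
The following hold in each $\mathbb M_\eta$.
\begin{enumerate}
\item A decreasing sequence $\langle(p,q_n)\mid n<\omega\rangle$ has a lower bound of the form $(p,q)$.
\item If $(p^0,q^0)\leq(p,q)$, then there is $q'$ with $(p,q')\leq(p,q)$ and $(p^0,q')\leq(p^0,q^0)$.
\item Suppose that $(p^\varepsilon,q^\varepsilon)\leq(p,q)$ for $\varepsilon<2$, that the three conditions agree below $\xi$, and that $p^0(\xi)$ and $p^1(\xi)$ are incompatible. Then there is $q'$ with $q'\rest\xi=q\rest\xi$, $(p,q')\leq(p,q)$, and $(p^\varepsilon,q')\leq(p^\varepsilon,q^\varepsilon)$ for both $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q(\zeta)$ name the union of the stems of the $q_n(\zeta)$ and the intersection of their second components. This is a condition, since $\dot{\mathcal F}_\zeta$ is countably complete. By induction on $\zeta$, the condition $(p,q)\rest\zeta$ extends every $(p,q_n)\rest\zeta$. So, together with $p(\zeta)$, it forces that $\langle q_n(\zeta)\mid n<\omega\rangle$ is decreasing with lower bound $q(\zeta)$.

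(3) Let $\zeta\geq\xi$ lie in one of the three supports. The stem of $q'(\zeta)$ is the $\mathbb C_{\zeta+1}$-name defined by cases. If $p^\varepsilon\rest(\zeta+1)$ is in the generic filter, it equals the stem of $q^\varepsilon(\zeta)$. If this holds for neither $\varepsilon$, it equals the stem of $q(\zeta)$. The cases are exclusive because $\zeta\geq\xi$. The second component of $q'(\zeta)$ names the intersection of the three second components. At all other coordinates let $q'$ agree with $q$. Clearly $(p^\varepsilon,q')\leq(p^\varepsilon,q^\varepsilon)$.

To see that $(p,q')\leq(p,q)$, fix $\zeta\geq\xi$ and a generic filter containing $((p,q')\rest\zeta,p(\zeta))$. Suppose that its Cohen part contains $p^\varepsilon\rest(\zeta+1)$. Then the filter contains $(p^\varepsilon,q')\rest\zeta$, and hence $(p^\varepsilon,q^\varepsilon)\rest\zeta$. So $q'(\zeta)\leq q^\varepsilon(\zeta)\leq q(\zeta)$ in the extension. In the remaining case the stem is unchanged and the second component has only shrunk.

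(2) Use the same construction, with $\xi=0$ and a single alternative.
\end{proof}

\begin{lemma}\label{lem:Mbasic}
Let $\eta\leq\omega_2$.
\begin{enumerate}
\item Every $\omega$-sequence of elements of $N_0$ that lies in $N_\eta$ lies in $N_0[C_\eta]$. So $\omega_1$ is preserved, and $N_\eta\models\CH$ for $\eta<\omega_2$.
\item $\mathbb M_\eta$ is $\aleph_2$-c.c.\ and has size at most $\lambda$. So $N_\eta\models 2^{\aleph_1}=\lambda$.
\item For $\xi<\eta$, the model $N_\eta$ contains a sampling sequence for $\mathfrak A_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $(p,q)$ and a name $\dot a$ for an element of $N_0$. Using Lemma \ref{lem:mixing}(1) and (2), build a decreasing sequence $(p,q_i)$ and an antichain of conditions $p_i\leq p$ such that $(p_i,q_{i+1})$ decides $\dot a$. Continue until the antichain is maximal below $p$. This happens at a countable stage. A lower bound $(p,q')$ then forces that $\dot a$ is equal to a $\mathbb C_\eta$-name. Repeat this for the terms of a given $\omega$-sequence and take a lower bound once more.

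(2) A nice $\mathbb C_{\xi+1}$-name for a bounded subset of $\omega_1$ is countable, by the c.c.c. So by $\CH$ there are $\aleph_1$ possible stems at each coordinate. Given $\aleph_2$ conditions, apply the $\Delta$-system lemma and $\CH$. We find two conditions whose Cohen parts are compatible and whose stems are equal at every coordinate common to their supports. Taking the union of the Cohen parts, and intersecting the second components, gives a common extension. The bound on the size follows by induction, counting nice names and using $\lambda^{\aleph_1}=\lambda$.

(3) Let $D$ be the union of the stems at coordinate $\xi$ of the conditions in $G_\eta$. For a name $\dot A$ for a member of $\dot{\mathcal F}_\xi$, densely many conditions have their second component at $\xi$ inside $\dot A$. So $D\setminus A$ is countable for every $A\in\mathcal F_\xi$.

The set $D$ is also unbounded. Let $q(\xi)=(\dot u,\dot A)$ and $\beta<\omega_1$. Extend $(p,q)\rest\xi$ to force $\alpha\in\dot A$, for some $\alpha$ above $\beta$ and above a bound for $\dot u$. Then add $\alpha$ to the stem. Thinning out $D$ gives the sampling sequence.
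\end{proof}

Since $\mathbb M$ is $\aleph_2$-c.c.\ and is the union of the $\mathbb M_\xi$ for $\xi<\omega_2$, we also have:
\begin{equation}\label{eq:catch}
\text{if }Z\in N_0,\ |Z|\leq\aleph_1,\ Y\subseteq Z\text{ and }Y\in N_{\omega_2},\text{ then }Y\in N_\xi\text{ for some }\xi<\omega_2.
\end{equation}

A sampling sequence for $\mathfrak A_\xi$ says nothing about branches that appear after stage $\xi$. The Cohen reals are there to ensure that no such branches appear.

\begin{lemma}\label{lem:approximation}
Let $\xi<\omega_2$, let $\mathbb R$ be a c.c.c.\ poset of $N_\xi$, and let $g\subseteq\mathbb R$ be generic over $N_{\omega_2}$. If $x\in 2^{\omega_1}\cap N_{\omega_2}[g]$ and all proper initial segments of $x$ lie in $N_\xi[g]$, then $x\in N_\xi[g]$.
\end{lemma}

\begin{proof}
Every condition in $\mathbb M$ has the form $m\conc t$, where $m\in\mathbb M_\xi$ and the \emph{tail} $t$ is the part on $[\xi,\omega_2)$. Any $m$ can be combined with any tail. In $N_\xi$, let $\mathbb T$ be the set of tails, with $t'\leq t$ if $m\conc t'\leq m\conc t$ for some $m\in G_\xi$. The map $m\conc t\mapsto(m,\check t)$ is a dense embedding of $\mathbb M$ into $\mathbb M_\xi\ast\dot{\mathbb T}$. So $N_{\omega_2}[g]$ is a $\mathbb T\times\mathbb R$-generic extension of $N_\xi$. We write tails as pairs $(p,q)$. Lemma \ref{lem:mixing}(3) applies to them directly.

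\begin{claim}
In $N_\xi$, a decreasing sequence $\langle(p,q_n)\mid n<\omega\rangle$ in $\mathbb T$ has a lower bound of the form $(p,q)$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:Mbasic}(1), the sequence $\langle q_n\mid n<\omega\rangle$ has a $\mathbb C_\xi$-name $\langle\dot q_n\mid n<\omega\rangle$. We may assume that each $\dot q_n$ has countably many possible values, all of them second parts of tails. Define $q$ in $N_0$ as follows. Its support is the union of the supports of all the possible values. The stem of $q(\zeta)$ is the $\mathbb C_{\zeta+1}$-name for the union over $n$ of the stems of $\dot q_n(\zeta)$. Its second component names the intersection of the second components at $\zeta$ of all the possible values.

Let $m\in G_\xi$ force that $\langle(p,\dot q_n)\mid n<\omega\rangle$ is decreasing. We show by induction on $\zeta\geq\xi$ that $m\conc(p,q)\rest\zeta$, together with $p(\zeta)$, forces $q(\zeta)\leq\dot q_n(\zeta)$ for all $n$. By the induction hypothesis, a generic filter containing this condition contains every $(p,\dot q_n)\rest\zeta$. So the pairs $\dot q_n(\zeta)$ are decreasing in the extension, and $q(\zeta)$ is a lower bound for them.

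Now for each $n$ take $m'\leq m$ in $G_\xi$ forcing $\dot q_n=q_n$. It witnesses $(p,q)\leq(p,q_n)$.
\end{proof}

Work in $N_\xi$. Suppose towards a contradiction that $((p,q),r)$ forces that $\dot x\notin N_\xi[\dot g]$, while all proper initial segments of $\dot x$ lie in $N_\xi[\dot g]$. By recursion on $i<\omega_1$ we choose a decreasing sequence $(p,q_i)$ below $(p,q)$, Cohen conditions $p_i^0,p_i^1\supseteq p$, a condition $r_i\leq r$, an ordinal $\alpha_i<\omega_1$ and an $\mathbb R$-name $\tau_i$. With $\beta_i=\sup_{j<i}(\alpha_j+1)$, we require that for both $\varepsilon<2$,
\begin{equation}\label{eq:split}
\big((p_i^\varepsilon,q_i),r_i\big)\Vdash\dot x\rest\beta_i=\tau_i\ \text{ and }\ \dot x(\alpha_i)=\varepsilon.
\end{equation}

At stage $i$, use the claim to find $(p,q')$ below $(p,q)$ and all earlier $(p,q_j)$. Extend $((p,q'),r)$ to a condition $(t,r')$ that forces $\dot x\rest\beta_i=\tau_i$ for some $\mathbb R$-name $\tau_i$. There are $t^0,t^1\leq t$, $r_i\leq r'$ and $\alpha_i$ such that $(t^\varepsilon,r_i)\Vdash\dot x(\alpha_i)=\varepsilon$. Otherwise $(t,r')$ would force that $\dot x$ can be computed in $N_\xi[\dot g]$, by collecting the values forced by extensions of $t$ together with members of $\dot g$.

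Extend the Cohen parts of $t^0$ and $t^1$ to $p_i^0$ and $p_i^1$, by giving them opposite values at an unused place in column $\xi$. Lemma \ref{lem:mixing}(3) now gives $(p,q_i)\leq(p,q')$ with $(p_i^\varepsilon,q_i)\leq t^\varepsilon$ for both $\varepsilon$. So \eqref{eq:split} holds.

The product of $\mathbb R$ with two copies of Cohen forcing is c.c.c. Hence there are $j<i$ and $r^*\leq r_i,r_j$ such that $p_i^\varepsilon$ and $p_j^\varepsilon$ are compatible for both $\varepsilon$. The condition $((p_i^\varepsilon\cup p_j^\varepsilon,q_i),r^*)$ extends the conditions in \eqref{eq:split} for both $i$ and $j$. As $\alpha_j<\beta_i$, it forces $\tau_i(\alpha_j)=\varepsilon$. But $\tau_i$ is an $\mathbb R$-name. So $r^*$ forces both $\tau_i(\alpha_j)=0$ and $\tau_i(\alpha_j)=1$, a contradiction.
\end{proof}

\subsection{Specializing the unstable tuples}
In $V$ we have $\kappa^{\aleph_1}=\kappa$, and every subset of $\kappa$ of size $\aleph_1$ is bounded. So we can fix in $V$ a list $\langle(Y_\alpha,\zeta_\alpha)\mid\alpha<\kappa\rangle$ of all pairs in $[\kappa]^{\leq\aleph_1}\times\omega_2$, allowing repetitions, with $Y_\alpha\subseteq\alpha$. Put
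\[
I_\alpha=Y_\alpha\cup\bigcup_{\beta\in Y_\alpha}I_\beta.
\]
Call $I\subseteq\kappa$ \emph{closed} if $I_\beta\subseteq I$ for all $\beta\in I$. Each $I_\alpha$ is a closed subset of $\alpha$ of size at most $\aleph_1$, and it belongs to $V$. Ordinals are closed, and so are unions of closed sets.

Work in $N_{\omega_2}$, and fix a sampling sequence for each $\mathfrak A_\xi$. By recursion on $\alpha<\kappa$ we will choose an $\mathbb R_{I_\alpha}$-name $\dot U_\alpha$ for a tree with universe $\omega_1$. The posets $\mathbb R_I$ are defined from the names already chosen.

\begin{definition}
Let $I$ be closed. A condition in $\mathbb R_I$ is a finite function $r$ with $\dom r\subseteq I$ such that, for each $\alpha\in\dom r$:
\begin{enumerate}
\item $r(\alpha)$ is a finite partial map from $\omega_1$ to $\omega$.
\item $r\rest I_\alpha$ forces in $\mathbb R_{I_\alpha}$ that $r(\alpha)\in\mathbb S(\dot U_\alpha)$.
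\end{enumerate}
The order is coordinatewise reverse inclusion.
\end{definition}

Let $I\subseteq J$ be closed, let $r\in\mathbb R_J$, and let $s\leq r\rest I$ in $\mathbb R_I$. An induction on the coordinates shows that $s\cup(r\rest(J\setminus I))\in\mathbb R_J$. So $\mathbb R_I$ is a regular suborder of $\mathbb R_J$, and restriction is a projection. It follows that if $K$ is closed, $\alpha\notin K$ and $I_\alpha\subseteq K$, then $\mathbb R_{K\cup\{\alpha\}}$ is dense in $\mathbb R_K\ast\mathbb S(\dot U_\alpha)$.

Apply this to the closed sets $K=I\cup(J\cap\alpha)$. We see that the quotient of $\mathbb R_J$ by $\mathbb R_I$ is equivalent to the finite support iteration of the posets $\mathbb S(\dot U_\alpha)$, for $\alpha\in J\setminus I$ in increasing order.

We now choose $\dot U_\alpha$. By \eqref{eq:catch} there is $\xi_\alpha$, with $\zeta_\alpha\leq\xi_\alpha<\omega_2$, such that $\mathbb R_{I_\alpha}\in N_{\xi_\alpha}$. The next lemma shows inductively that $\mathbb R_{I_\alpha}$ is c.c.c.\ in $N_{\omega_2}$, and hence in $N_{\xi_\alpha}$. So Section \ref{section:embedding} applies to $N=N_{\xi_\alpha}$, the algebra $\mathfrak A_{\xi_\alpha}$ with its sampling sequence, and a generic $g\subseteq\mathbb R_{I_\alpha}$.

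Let $\dot U_\alpha$ name the disjoint union of $U(\ell_g)$, of the trees $U(\ell_F)$ for all function symbols $F$, and of $\aleph_1$ isolated nodes. This tree has size $\aleph_1$, since $N[g]$ satisfies $\CH$. We take its universe to be $\omega_1$, with the natural numbers among the isolated nodes.

\begin{lemma}\label{lem:Rccc}
$\mathbb R_\alpha$ is c.c.c.\ for every $\alpha\leq\kappa$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Limit stages are direct limits, so assume that $\mathbb R_\alpha$ is c.c.c.\ and consider $\alpha+1$.

In an extension by $\mathbb R_\alpha$, the cardinal $\omega_1$ is preserved and all $U_\beta$, $\beta<\alpha$, are special. So these trees have no uncountable chain in any intermediate model that contains them. Hence Theorem \ref{thm:CZ} applies both to $\mathbb R_{I_\alpha}$ and to the quotient of $\mathbb R_\alpha$ by $\mathbb R_{I_\alpha}$.

Let $g\subseteq\mathbb R_{I_\alpha}$ be generic over $N_{\omega_2}$, and use the notation of Section \ref{section:embedding} for $N=N_{\xi_\alpha}$. By Lemma \ref{lem:approximation}, every branch of $T_g$ in $N_{\omega_2}[g]$ lies in $N[g]$. A branch of $T$ in $N_{\omega_2}[g]$ lies in $N_{\omega_2}$, by Theorem \ref{thm:CZ}. It then lies in $N$, by Lemma \ref{lem:approximation} for the trivial poset.

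By Propositions \ref{prop:embedding}(1) and \ref{prop:ccc}(1), the labelings $\ell_F$ and $\ell_g$ therefore converge along all tuples of branches in $N_{\omega_2}[g]$. By Lemma \ref{lem:labeling}, $U_\alpha$ has no uncountable chain in that model. The quotient adds none, by Theorem \ref{thm:CZ}. So $\mathbb R_\alpha$ forces that $\mathbb S(\dot U_\alpha)$ is c.c.c.
\end{proof}

\section{The Generic Extension}\label{section:extension}

Let $H\subseteq\mathbb R_\kappa$ be generic over $N_{\omega_2}$. Put $V^*=N_{\omega_2}[H]$ and $g_\alpha=H\cap\mathbb R_{I_\alpha}$. All three steps are $\aleph_2$-c.c.\ and preserve $\omega_1$, so $V^*$ has the same cofinalities as $V$. Every $U_\alpha$ is special in $V^*$.

\begin{lemma}\label{lem:catch}
Every binary tree $S\in V^*$ of size at most $\aleph_1$ belongs to $N_{\xi_\alpha}[g_\alpha]$ for some $\alpha<\kappa$.
\end{lemma}

\begin{proof}
Code $S$ by a subset of $\omega_1$, and take a nice $\mathbb R_\kappa$-name for the code. It involves at most $\aleph_1$ conditions. As $N_{\omega_2}$ is an $\aleph_2$-c.c.\ extension of $V$, their domains are contained in a set $Y\in V$ of size $\aleph_1$. By \eqref{eq:catch}, the name lies in some $N_\zeta$ with $\zeta<\omega_2$. Take $\alpha$ with $(Y_\alpha,\zeta_\alpha)=(Y,\zeta)$. The name is then an $\mathbb R_{I_\alpha}$-name in $N_{\xi_\alpha}$.
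\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $W$ be an outer model of $V^*$ with the same $\omega_1$. Suppose that some tree of height and size $\omega_1$ in $V^*$ has a branch in $W\setminus V^*$. Then $W$ contains an elementary embedding of $\mathfrak H$ into a transitive structure which is not onto.
\end{theorem}

\begin{proof}
We may assume that the tree has universe $\omega_1$. For a node $t$, let $\chi_t\in 2^{\omega_1}$ be the characteristic function of the set of its predecessors. Let
\[
S=\{\chi_t\rest\beta\mid t,\beta<\omega_1\}.
\]
Let $x$ be the characteristic function of the new branch. Every countable subset of the branch lies below one of its nodes, so $x\in[S]^W$.

Choose $\alpha$ for $S$ by Lemma \ref{lem:catch}, and use the notation of Section \ref{section:embedding} for $N=N_{\xi_\alpha}$ and $g=g_\alpha$. Then $S\subseteq T_g$, so $x\in[T_g]^W\setminus N[g]$. The tree $U_\alpha$ is special, so it has no uncountable chain in $W$. Proposition \ref{prop:ccc}(2) gives $[T]^W\neq X$, and Proposition \ref{prop:embedding}(2) gives the embedding.
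\end{proof}

\begin{proof}[Proof of the Main Theorem]
\eqref{m:arith} By Lemma \ref{lem:Mbasic}, $N_{\omega_2}$ satisfies $\kappa^{\aleph_0}=\kappa$ and $2^{\aleph_1}=\lambda$. The poset $\mathbb R_\kappa$ is c.c.c.\ and has size $\kappa\leq\lambda$. Each of its iterands adds a Cohen real, on the isolated nodes $n<\omega$. So $2^{\aleph_0}=\kappa$ and $2^{\aleph_1}=\lambda$ in $V^*$.

Take the sampling sequence for $\mathfrak A_0$. For $i_0<\omega_1$, let $X_{i_0}$ be the set of $x\in(2^{\omega_1})^{N_0}$ such that $x\rest\delta_i\in B_i$ for all $i\geq i_0$. These sets cover $(2^{\omega_1})^{N_0}$. Since $\cf\lambda>\omega_1$, one of them has size $\lambda$. The proper initial segments of its members form a tree with countable levels and $\lambda$ branches.

\eqref{m:special} Let $U\in V^*$ be a tree of size $\aleph_1$ with no uncountable chain, and fix an injection $\rho\colon U\to 2^\omega$. For $t\in U$, let $\sigma(t)$ be the concatenation of the reals $\rho(s)$, $s\leq_U t$, in increasing order of $s$. The map $\sigma$ is strictly increasing. The initial segments of its values form a binary tree $S$ of size at most $\aleph_1$ with no branch. It suffices to show that $S$ is special.

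By Lemma \ref{lem:catch} and Proposition \ref{prop:ccc}(3), there are a club $E$ and an $\alpha$ such that the nodes of $S$ with length in $E$ form a subset of $U(\ell_{g_\alpha})$. So there is a map $h$ from these nodes to $\omega$ that is injective on chains.

Color the nodes of length below $\min E$ by their lengths. Suppose that $t\in S$ has length $\beta\in[\gamma,\gamma')$, where $\gamma<\gamma'$ are consecutive points of $E$. Color $t$ by the pair $(h(t\rest\gamma),k_\gamma(\beta))$, where $k_\gamma$ is a fixed injection of $[\gamma,\gamma')$ into $\omega$. This coloring has countable range and is injective on chains.

\eqref{m:general} and \eqref{m:small} If $\omega_1$ is collapsed there is nothing to prove. Otherwise, combine Theorem \ref{thm:dichotomy} with Lemma \ref{lem:critical}.

\eqref{m:all} Let $V=L$, and let $W$ be an outer model of $V^*$ with the same $\omega_1$ and $\omega_2$. Let $b\in W$ be a branch through a tree of $V^*$ of height $\omega_1$. We may assume that the nodes are ordinals. Since $\omega_1^W=\omega_1^L$, Theorem \ref{thm:covering} applies in $W$. It gives $Y\in L$ with $b\subseteq Y$ and $|Y|^W=\aleph_1$. As $\omega_2^W=\omega_2^L$, the set $Y$ has size $\aleph_1$ in $V^*$ too. The nodes that lie below a member of $Y$ form a tree of height and size $\omega_1$ in $V^*$, and $b$ is a branch of it. By \eqref{m:small}, $b\in V^*$.
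\end{proof}

Some hypothesis on $V$ is needed for \eqref{m:small}. As noted in \cite{GH}, in the presence of a Woodin cardinal the stationary tower adds a branch to a Kurepa tree without collapsing $\aleph_1$.

\begin{corollary}
Every model of $\GCH$ has a cofinality-preserving generic extension in which Kurepa trees exist, all of them are sealed, and Todor\v{c}evi\'c's maximality principle holds. There, no forcing of size $\aleph_1$ adds a branch to a Kurepa tree without collapsing $\aleph_1$, and every atomless forcing of size $\aleph_1$ adds a real.
\end{corollary}

\begin{proof}
Take $\kappa=\lambda=\aleph_2$. By \eqref{m:general}, all trees of height and size $\omega_1$ are sealed. The tree $2^{<\omega_1}$ is an increasing union of $\omega_2$ such trees. In an extension preserving $\omega_1$ and $\omega_2$, each of its branches is contained in one of them. So $2^{<\omega_1}$ is sealed.

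A forcing of size $\aleph_1$ preserves $\omega_2$, which gives the next assertion. If such a forcing is atomless and adds no reals, then it also preserves $\omega_1$. Its generic filter is then coded by a fresh subset of $\omega_1$, which is impossible.
\end{proof}

\begin{corollary}
If $\ZFC$ is consistent, then so is $\ZFC$ together with $2^{\aleph_0}<2^{\aleph_1}$ and the statement that every tree of height $\omega_1$ is sealed. In particular, Todor\v{c}evi\'c's maximality principle is consistent with $2^{\aleph_0}<2^{\aleph_1}$, relative to $\ZFC$ alone.
\end{corollary}

\begin{proof}
Start with $V=L$, take $\kappa=\aleph_2$ and $\lambda=\aleph_3$, and apply \eqref{m:arith} and \eqref{m:all}.
\end{proof}

\section{Open Questions}\label{section:questions}

The results above concern $\omega_1$ only, and Foreman's principle fails in our models. The whole forcing is $\aleph_2$-c.c. So by Easton's lemma, $\Add(\omega_2,1)^V$ adds no subset of $\omega_1$ over $V^*$, and it preserves cardinals. The arguments of Section \ref{section:embedding} use little about $\omega_1$ beyond its regularity. The obstacle at $\omega_2$ is the specialization of the trees of unstable tuples.

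\begin{question}
Is it consistent, relative to $\ZFC$ alone, that every forcing which adds a fresh subset of $\omega_2$ collapses a cardinal?
\end{question}

Such a model has no $\aleph_2$-Suslin trees. The smallest assumption we know to suffice for that is a weakly compact cardinal \cite{LS}. In the model of \cite{MV}, which treats $\omega_1$ and $\omega_2$ together, $2^{\aleph_0}=2^{\aleph_1}=2^{\aleph_2}$.

\begin{question}
Is it consistent with $2^{\aleph_0}<2^{\aleph_1}$ that every forcing which adds a subset of $\omega_2$ adds a real or collapses a cardinal?
\end{question}

Finally, we used $\cf\kappa>\omega_1$ to cover the subsets of $\kappa$ of size $\aleph_1$ by $\kappa$ many such sets.

\begin{question}
Is Todor\v{c}evi\'c's maximality principle consistent with $\cf(2^{\aleph_0})=\omega_1$?
\end{question}

\end{document}
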